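\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Rn}{\mathbb R^{n}}
\newcommand{\G}{\mathbb G}
\newcommand{\R}{\mathcal R}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\En}{\mathfrak L}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Ground states on graded groups by a covering argument]
{Ground states and best constants in Sobolev and Gagliardo-Nirenberg
inequalities on graded groups by a covering argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Gagliardo-Nirenberg inequality, Sobolev inequality, ground state,
graded Lie group, Rockland operator, covering lemma}
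\subjclass[2020]{35J35, 35G20, 22E30, 43A80}

\begin{abstract}
We give a short proof of the theorem of Ruzhansky, Tokmagambetov and
Yessirkegenov that nonlinear equations built from fractional powers of Rockland
operators on a graded Lie group have ground states, and that these determine the
best constants in the Sobolev and Gagliardo-Nirenberg inequalities. The whole
range of indices is covered. The finite Vitali covering lemma selects a point
around which the energy of a minimising sequence is controlled by its mass at all
radii at once. After this, weak lower semicontinuity is all that one needs to know
about the energy. The proof uses no Brezis-Lieb lemma, no Ekeland principle, no
cut-off functions and no pointwise convergence of derivatives.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For $n\geq3$ and $2<q<\frac{2n}{n-2}$, every $u\in H^1(\Rn)$ satisfies the
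inequality of Gagliardo \cite{G59} and Nirenberg \cite{N59},
\[
\int_{\Rn}|u|^{q}dx\leq C\left(\int_{\Rn}|\nabla u|^{2}dx\right)^{\frac{n(q-2)}{4}}
\left(\int_{\Rn}|u|^{2}dx\right)^{\frac{2q-n(q-2)}{4}}.
\]
Weinstein \cite{W83} identified the smallest admissible $C$ through a ground state
of $-\Delta u+u=|u|^{q-2}u$. Chen and Rocha \cite{CR13} carried this over to the
Heisenberg group, and Ruzhansky, Tokmagambetov and Yessirkegenov \cite{RTY} to all
graded groups, to operators of higher or fractional order, and to $L^p$-norms. Our
purpose is to give a simpler proof of the results of \cite{RTY}.

Let $\G$ be a graded Lie group of homogeneous dimension $Q$, and let $\R_1,\R_2$
be positive Rockland operators of homogeneous degrees $\nu_1,\nu_2$. The indices
are subject to
\begin{equation}\label{hyp}
a_1>a_2\geq0,\qquad 1<p<\frac{Q}{a_1},\qquad p_2<q<p_1,
\quad\text{where } p_j:=\frac{pQ}{Q-a_jp}.
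\end{equation}
We write $A_j:=\R_j^{a_j/\nu_j}$ and work in the space
\[
E:=\dot L^p_{a_1}(\G)\cap\dot L^p_{a_2}(\G),\qquad
\|u\|^p:=\|A_1u\|_p^p+\|A_2u\|_p^p,
\]
where $\|\cdot\|_p$ is the norm of $L^p(\G)$. The equation in question is
\begin{equation}\label{eq}
A_1(|A_1u|^{p-2}A_1u)+A_2(|A_2u|^{p-2}A_2u)=|u|^{q-2}u,\qquad u\in E.
\end{equation}
Its energy functional, Nehari set and Nehari level are
\[
\En(u):=\frac1p\|u\|^p-\frac1q\|u\|_q^q,\qquad
\N:=\{u\in E\setminus\{0\}:\|u\|^p=\|u\|_q^q\},\qquad d:=\inf_{\N}\En.
\]
Finally, put
\begin{equation}\label{theta}
b:=Q\left(\frac1p-\frac1q\right),\qquad
\theta:=\frac{b-a_2}{a_1-a_2}=\frac{Q(q-p)-a_2pq}{(a_1-a_2)pq}.
\end{equation}
The condition on $q$ in \eqref{hyp} says that $a_2<b<a_1$, that is, $0<\theta<1$.

We prove the following statements, which are Theorems 4.3, 5.1 and 6.1 of
\cite{RTY}. All references to \cite{RTY} are to its arXiv version of April 2017.

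\begin{itemize}
\item {\bf (Ground states)} Under \eqref{hyp}, equation \eqref{eq} has a least
energy solution $\phi$, and $\En(\phi)=d$.

\item {\bf (Gagliardo-Nirenberg constant)} The smallest $C$ for which
\begin{equation}\label{GN}
\|u\|_q^q\leq C\,\|A_1u\|_p^{\theta q}\,\|A_2u\|_p^{(1-\theta)q},\qquad u\in E,
\end{equation}
is given, for any least energy solution $\phi$, by
\begin{equation}\label{CGN}
C_{GN}=\frac1{1-\theta}\left(\frac{\theta}{1-\theta}\right)^{-\frac{\theta q}{p}}
\|A_2\phi\|_p^{p-q},
\qquad \|A_2\phi\|_p^p=(1-\theta)\frac{pq}{q-p}\,d.
\end{equation}

\item {\bf (Sobolev constant)} When $a_2=0$, the smallest $C$ for which
\begin{equation}\label{Sob}
\|u\|_q^p\leq C\left(\|A_1u\|_p^p+\|u\|_p^p\right),\qquad u\in E,
\end{equation}
is $C_S=\big(\frac{pq}{q-p}\,d\big)^{\frac{p-q}{q}}$.
\end{itemize}

The difficulty lies in the first statement. The proof in \cite{RTY} combines
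Ekeland's principle, a vanishing lemma of Lions type, and a case analysis based on
the splitting
\[
\|u_k\|^p=\|u\|^p+\|u_k-u\|^p+o(1)
\]
along a weakly convergent sequence $u_k\rightharpoonup u$. This splitting is also
central to the short arguments known in related problems. It is automatic for
$p=2$, see \cite{BFV14}, and for Gagliardo seminorms it follows from the
Brezis-Lieb lemma \cite{BL83}, see \cite{DN24}; the latter setting is studied on
stratified groups in \cite{GKR23}. In the present problem with $p\neq2$, however,
the Brezis-Lieb lemma requires $A_ju_k\to A_ju$ almost everywhere. Weak convergence
does not give this, and it is not verified in \cite{RTY}. One can get around the
splitting by localising with cut-off functions, as Lions \cite{L84} and Dietze and
Nam \cite{DN24} do, but here that would call for commutator estimates for the
nonlocal operators $A_j$. One can also turn to a full profile decomposition, as
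constructed on $\Rn$ in \cite{BCK11}.

We neither split nor cut off the sequence. Suppose that $u_k$ has mass
$\|u_k\|_q^q=1$ and that $\|u_k\|^p$ tends to its infimum $S$. A covering argument
finds a centre $x_k$ such that, for \emph{every} radius, the integral of
$|A_1u_k|^p+|A_2u_k|^p$ over the ball is at most about $S$ times the mass in a
proportionally larger ball. This inequality survives weak limits. The recentred
limit $v\neq0$ therefore satisfies, up to a factor as close to $1$ as we like,
\[
S\|v\|_q^p\leq\|v\|^p\leq S\|v\|_q^q .
\]
Since $q>p$, the function $v$ carries nearly all the mass, and compactness follows.

The ingredients are classical. Lemma \ref{cover} is a form of the weak type $(1,1)$
bound for the modified maximal function of Nazarov, Treil and Volberg \cite{NTV98}.
What matters to us is that its constant is exactly $1$; we do not know of an earlier
use of this fact for centring minimising sequences. Comparing local energy with
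local mass at one fixed radius goes back to Lieb \cite{Lieb83}. Our way of ensuring
that $v\neq0$ is a variant of the $pqr$ lemma of \cite{FLL86} and of the low
frequency argument in \cite{BFV14}. The passage from almost full concentration to
tightness is that of Lions \cite{L84}, and the scaling argument in Section
\ref{SEC:GNconst} is the usual one, cf.\ \cite{W83,BFV14}.

Section \ref{SEC:prelim} lists the facts that we quote, none of which concerns
compactness. Section \ref{SEC:GN} recalls why \eqref{GN} holds. Ground states are
constructed in Section \ref{SEC:exist}, and the two constants are computed in
Sections \ref{SEC:GNconst} and \ref{SEC:Sconst}. Section \ref{SEC:ext} deals with
more than two operators.

\section{Preliminaries}\label{SEC:prelim}

Our references for graded groups are \cite{FS82} and \cite[Chapters 3 and 4]{FR16}.
We denote the identity of $\G$ by $0$ and the dilations by $D_r$. The Haar measure
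$dx$ is bi-invariant, and $D_r$ multiplies it by $r^Q$. Fix a homogeneous quasi-norm
$|\cdot|$. It is continuous and symmetric, and $|xy|\leq\gamma(|x|+|y|)$ for some
$\gamma\geq1$. The function $|x|^{-\alpha}$ is integrable near $0$ if $\alpha<Q$, and
near infinity if $\alpha>Q$. The balls $B(x,r):=\{y:|x^{-1}y|<r\}$ are open and
relatively compact. With $\kappa:=\gamma+2\gamma^2$, two applications of the
quasi-triangle inequality give
\begin{equation}\label{engulf}
B(x,r)\cap B(y,R)\neq\emptyset\ \text{ and }\ r\leq R
\quad\Longrightarrow\quad B(x,r)\subset B(y,\kappa R).
\end{equation}

The convolution $f*K(x)=\int_\G f(y)K(y^{-1}x)\,dy$ commutes with left translations
of $f$ and obeys Young's inequality. If $1<p<\infty$ and $K\in L^{p'}$, then
$f\mapsto f*K$ is bounded from $L^p$ to the space $C_0(\G)$ of continuous functions
vanishing at infinity, by H\"older's inequality and the density of $C_c(\G)$ in
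$L^p$ and $L^{p'}$.

A Rockland operator is a homogeneous hypoelliptic left-invariant differential
operator. Let $\R$ be a positive one, of degree $\nu$. Let $1<p<\infty$,
$0\leq a<Q/p$ and $A=\R^{a/\nu}$, with $A$ the identity when $a=0$. The space
$\dot L^p_a(\G)$ is the completion of the Schwartz space for the norm $\|Au\|_p$,
and $\dot L^p_a\cap L^p$ is the inhomogeneous Sobolev space $L^p_a$. Functions are
complex-valued. We use three facts.

\begin{itemize}
\item[(F1)] \emph{Invariance} \cite[Section 4.3]{FR16}. The operator $A$ commutes
with the left translations $u\mapsto u(z\,\cdot)$, and
$A(u\circ D_r)=r^a(Au)\circ D_r$.

\item[(F2)] \emph{Sobolev embedding} \cite[Proposition 4.4.13]{FR16}. The space
$\dot L^p_a$ embeds continuously in $L^{pQ/(Q-ap)}$.

\item[(F3)] \emph{Riesz kernel} \cite[Corollary 4.3.11]{FR16}. If $a>0$, there is a
function $\K$, smooth away from $0$ and homogeneous of degree $a-Q$, such that
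$u=(Au)*\K$ for every Schwartz function $u$.
\end{itemize}

In (F3) we have $|\K(x)|\leq C|x|^{a-Q}$. So $\K$ is integrable near $0$, and it is
in $L^{p'}$ away from $0$ because $ap<Q$ means $(Q-a)p'>Q$. Both sides of
$u=(Au)*\K$ are thus continuous from $\dot L^p_a$ to $L^1_{\rm loc}$, and the
identity extends to all $u\in\dot L^p_a$.

By (F2), $E$ is a Banach space of functions. It is reflexive, since
$u\mapsto(A_1u,A_2u)$ identifies it with a closed subspace of $L^p\times L^p$. By
(F1), left translations are isometries of $E$. From now on \eqref{hyp} is assumed.

\section{The Gagliardo-Nirenberg inequality}\label{SEC:GN}

Since $b=\theta a_1+(1-\theta)a_2$, we have
$\frac1q=\frac\theta{p_1}+\frac{1-\theta}{p_2}$. As in \cite{RTY}, H\"older's
inequality and (F2) give
\[
\|u\|_q\leq\|u\|_{p_1}^{\theta}\|u\|_{p_2}^{1-\theta}
\leq C\|A_1u\|_p^{\theta}\|A_2u\|_p^{1-\theta}\leq C\|u\|,\qquad u\in E.
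\]
Hence \eqref{GN} holds with some constant, and
\begin{equation}\label{S}
S:=\inf_{u\in E\setminus\{0\}}J(u)>0,\qquad\text{where }
J(u):=\frac{\|u\|^p}{\|u\|_q^p}.
\end{equation}
We call $(u_k)\subset E$ a \emph{minimising sequence} if $\|u_k\|_q=1$ and
$\|u_k\|^p\to S$.

\section{Existence of least energy solutions}\label{SEC:exist}

\begin{defn}
A \emph{solution} of \eqref{eq} is a function $u\in E$ such that
\begin{equation}\label{weak}
\sum_{j}\int_\G|A_ju|^{p-2}A_ju\,\overline{A_j\psi}\,dx
=\int_\G|u|^{q-2}u\,\overline{\psi}\,dx\qquad\text{for all }\psi\in E.
\end{equation}
A \emph{least energy solution} is a nonzero solution that minimises $\En$ among all
nonzero solutions.
\end{defn}

\begin{thm}\label{main}
Assume \eqref{hyp}. Then the infimum $S$ is attained and \eqref{eq} has a least
energy solution. Every least energy solution $\phi$ satisfies
\begin{equation}\label{level}
\En(\phi)=d,\qquad J(\phi)=S,\qquad
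\|\phi\|^p=\|\phi\|_q^q=\frac{pq}{q-p}\,d=S^{\frac q{q-p}}.
\end{equation}
\end{thm}

The proof rests on three lemmas. The first replaces $u$ by a continuous function at
a small cost in $L^q$.

\begin{lem}\label{smooth}
For each $\eps>0$ there is a bounded linear map $T_\eps:E\to C_0(\G)$, commuting
with left translations, such that
\[
\|u-T_\eps u\|_q\leq\eps\|u\|\qquad\text{for all }u\in E.
\]
Consequently, weak convergence in $E$ implies convergence in $L^q(B)$ for every
ball $B$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{smooth}]
Let $\K$ be the Riesz kernel of $A_1$, and set
$T_\eps u:=(A_1u)*(\K\mathbf 1_{|x|\geq\rho})$ with $\rho>0$ to be chosen. This
kernel is in $L^{p'}$, so $T_\eps$ is bounded into $C_0(\G)$, and it commutes with
left translations. Let $s:=\frac Q{Q-b}$, so that $1+\frac1q=\frac1p+\frac1s$. By
(F3) and Young's inequality,
\[
\|u-T_\eps u\|_q\leq\|\K\mathbf 1_{|x|<\rho}\|_s\,\|A_1u\|_p .
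\]
Since $b<a_1$, we have $(Q-a_1)s<Q$, so $\K\in L^s_{\rm loc}$. The first factor is
therefore at most $\eps$ for small $\rho$.

If $w_k\rightharpoonup0$ in $E$, the functions $T_\eps w_k$ are uniformly bounded
and tend to $0$ pointwise, hence in $L^q(B)$. Thus
$\limsup_k\|w_k\|_{L^q(B)}\leq\eps\sup_k\|w_k\|$ for every $\eps>0$.
\end{proof}

The second lemma chooses the centres.

\begin{lem}\label{cover}
Let $\sigma$ and $\mu$ be finite positive Borel measures on $\G$, and let $H$ be a
nonempty compact set. Then there is $x\in H$ such that
\[
\mu(H)\,\sigma(B(x,r))\leq\sigma(\G)\,\mu(B(x,\kappa r))\qquad\text{for all }r>0.
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{cover}]
Otherwise each point of $H$ is the centre of a ball for which the inequality fails,
and finitely many of these balls cover $H$. Go through them in order of decreasing
radius, keeping a ball if it is disjoint from those already kept. The kept balls
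$B(x_i,r_i)$ are disjoint, and by \eqref{engulf} the balls $B(x_i,\kappa r_i)$
cover $H$. This leads to the contradiction
\[
\sigma(\G)\mu(H)\leq\sigma(\G)\sum_i\mu(B(x_i,\kappa r_i))
<\mu(H)\sum_i\sigma(B(x_i,r_i))\leq\mu(H)\sigma(\G).\qedhere
\]
\end{proof}

The third lemma is the main step.

\begin{lem}\label{conc}
Let $(u_k)$ be a minimising sequence and let $0<t<1$. Then there are $R>0$ and
points $x_k\in\G$ such that $\int_{B(x_k,R)}|u_k|^qdx>t$ for infinitely many $k$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{conc}]
Fix $\eta\in(0,1)$ with $\eta^{q/(q-p)}>t$. Consider the measures
\[
\mu_k:=|u_k|^qdx,\qquad \sigma_k:=\sum_j|A_ju_k|^pdx,
\]
of total masses $1$ and $\|u_k\|^p$, and the compact sets
$H_k:=\{|T_\eps u_k|\geq\eps\}$. Outside $H_k$ we have
\[
|u_k|\leq\min(|u_k|,\eps)+|u_k-T_\eps u_k|
\leq\eps^{1-p_2/q}|u_k|^{p_2/q}+|u_k-T_\eps u_k|.
\]
Taking $L^q$-norms, we get
\[
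\mu_k(\G\setminus H_k)^{1/q}\leq\eps^{1-p_2/q}\|u_k\|_{p_2}^{p_2/q}+\eps\|u_k\|.
\]
The norms on the right are bounded by (F2), and $p_2<q$. So we can fix $\eps>0$
such that $\mu_k(H_k)\geq\eta$ for all $k$.

Let $x_k\in H_k$ be the point given by Lemma \ref{cover} for $\sigma_k$, $\mu_k$ and
$H_k$. The translates $v_k(x):=u_k(x_kx)$ satisfy $|T_\eps v_k(0)|\geq\eps$ and
\begin{equation}\label{key}
\eta\sum_j\int_{B(0,r)}|A_jv_k|^pdx\leq\|u_k\|^p\int_{B(0,\kappa r)}|v_k|^qdx
\qquad\text{for all }r>0.
\end{equation}
Along a subsequence, $v_k\rightharpoonup v$ in $E$. Then $|T_\eps v(0)|\geq\eps$, so
$v\neq0$. For fixed $r$, the left side of \eqref{key} is weakly lower semicontinuous
and the right side converges by Lemma \ref{smooth}. Letting $k\to\infty$ and then
$r\to\infty$, we obtain $\eta\|v\|^p\leq S\|v\|_q^q$. Together with \eqref{S}, this
gives
\[
\eta S\|v\|_q^p\leq S\|v\|_q^q,\qquad\text{so that}\qquad
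\|v\|_q^q\geq\eta^{\frac q{q-p}}>t.
\]
Choose $R$ with $\int_{B(0,R)}|v|^qdx>t$. By Lemma \ref{smooth}, the same inequality
holds for $v_k$ for all large $k$ in the subsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take a minimising sequence $(u_k)$ and apply Lemma \ref{conc} with $t=\frac12$. After
translating and passing to a subsequence, we may assume that
$\int_{B(0,R_0)}|u_k|^qdx>\frac12$ for some $R_0$ and all $k$, and that
$u_k\rightharpoonup u$ in $E$.

Now let $\frac12<t<1$ and apply Lemma \ref{conc} to this new sequence, enlarging $R$
so that $R\geq R_0$. For infinitely many $k$, both $B(x_k,R)$ and $B(0,R)$ carry more
than half of the probability measure $|u_k|^qdx$. These balls therefore meet, and
$B(x_k,R)\subset B(0,\kappa R)$ by \eqref{engulf}. By Lemma \ref{smooth},
\[
\|u\|_q^q\geq\int_{B(0,\kappa R)}|u|^qdx
=\lim_{k\to\infty}\int_{B(0,\kappa R)}|u_k|^qdx\geq t.
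\]
As $t$ is arbitrary, $\|u\|_q\geq1$. Weak lower semicontinuity gives $\|u\|^p\leq S$.
Hence $J(u)=S$.

It remains to pass to the equation. Since $q>p$, every nonzero element of $E$ has a
positive multiple in $\N$, with the same value of $J$. For $w\in\N$ we have
\begin{equation}\label{nehari}
\En(w)=\frac{q-p}{pq}\|w\|^p=\frac{q-p}{pq}J(w)^{\frac q{q-p}}.
\end{equation}
Thus $d=\frac{q-p}{pq}S^{q/(q-p)}$, and $w\in\N$ has energy $d$ exactly when
$J(w)=S$. Let $\phi\in\N$ be a positive multiple of $u$, so that $\En(\phi)=d$. For
$\psi\in E$ and real $\tau$, the derivative of $\log J(\phi+\tau\psi)$ vanishes at
$\tau=0$:
\[
\frac{p}{\|\phi\|^p}\operatorname{Re}\sum_j\int_\G|A_j\phi|^{p-2}A_j\phi\,
\overline{A_j\psi}\,dx
=\frac{p}{\|\phi\|_q^q}\operatorname{Re}\int_\G|\phi|^{q-2}\phi\,\overline\psi\,dx.
\]
The denominators are equal. Using both $\psi$ and $i\psi$, we see that $\phi$
satisfies \eqref{weak}.

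Finally, testing \eqref{weak} with the solution itself shows that every nonzero
solution lies in $\N$, and so has energy at least $d$. Hence $\phi$ is a least energy
solution. Every least energy solution then lies in $\N$ and has energy $d$, and
\eqref{level} follows from \eqref{nehari}.
\end{proof}

\section{The best constant in the Gagliardo-Nirenberg inequality}\label{SEC:GNconst}

\begin{thm}\label{thmGN}
Assume \eqref{hyp} and let $\phi$ be any least energy solution of \eqref{eq}. Then
$\phi$ is an extremal for \eqref{GN}, and the best constant is
\[
C_{GN}=M\,\|A_2\phi\|_p^{p-q}
=M\left(\frac{a_1pq-Q(q-p)}{(a_1-a_2)(q-p)}\,d\right)^{\frac{p-q}p},
\]
where
\[
M=\frac{(a_1-a_2)pq}{a_1pq-Q(q-p)}
\left(\frac{Q(q-p)-a_2pq}{a_1pq-Q(q-p)}\right)^{\frac{a_2pq-Q(q-p)}{(a_1-a_2)p^2}}.
\]
\end{thm}

Everything follows from one chain of inequalities.

\begin{lem}\label{amgm}
For every $u\in E\setminus\{0\}$,
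\begin{equation}\label{chain}
S\|u\|_q^p\leq P(u):=\left(\frac{\|A_1u\|_p^p}{\theta}\right)^{\theta}
\left(\frac{\|A_2u\|_p^p}{1-\theta}\right)^{1-\theta}\leq\|u\|^p.
\end{equation}
The second inequality is an equality if and only if the two fractions are equal.
\end{lem}

\begin{proof}[Proof of Lemma \ref{amgm}]
The second inequality and its equality case are those of the weighted arithmetic
and geometric means. For the first, put $u_r:=r^{Q/q}u\circ D_r$. By (F1),
\begin{equation}\label{scale}
\|u_r\|_q=\|u\|_q,\qquad\|A_ju_r\|_p=r^{a_j-b}\|A_ju\|_p.
\end{equation}
Since $b=\theta a_1+(1-\theta)a_2$, we have $P(u_r)=P(u)$. Since $a_1\neq a_2$ and
both $\|A_ju\|_p$ are positive, some $r$ makes the two fractions equal for $u_r$.
For this $r$ we get $P(u)=\|u_r\|^p\geq S\|u\|_q^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmGN}]
As $J(\phi)=S$, both inequalities in \eqref{chain} are equalities for $u=\phi$. The
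first inequality, raised to the power $q/p$, is of the form \eqref{GN}. So $\phi$ is
an extremal, and
\[
C_{GN}=\|\phi\|_q^q\,\|A_1\phi\|_p^{-\theta q}\,\|A_2\phi\|_p^{-(1-\theta)q}.
\]
Equality in the second, together with \eqref{level}, gives
\begin{equation}\label{poh}
\frac{\|A_1\phi\|_p^p}{\theta}=\frac{\|A_2\phi\|_p^p}{1-\theta}
=\|\phi\|^p=\|\phi\|_q^q=\frac{pq}{q-p}\,d.
\end{equation}
Substitution yields \eqref{CGN}. This is the stated formula, by \eqref{theta} and
$1-\theta=\frac{a_1pq-Q(q-p)}{(a_1-a_2)pq}$.
\end{proof}

\section{The best constant in the Sobolev inequality}\label{SEC:Sconst}

\begin{thm}\label{thmS}
Let $a>0$, $1<p<\frac Qa$ and $p<q<\frac{pQ}{Q-ap}$. Let $\phi$ be any least energy
solution of \eqref{eq} with $a_1=a$ and $a_2=0$. Then the best constant in
\eqref{Sob} is
\[
C_S=\left(\frac{apq}{apq-Q(q-p)}\int_\G|\phi|^pdx\right)^{\frac{p-q}q}
=\left(\frac{pq}{q-p}\,d\right)^{\frac{p-q}q}.
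\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{thmS}]
By definition $C_S=1/S$, which equals $(\|\phi\|^p)^{(p-q)/q}$ by \eqref{level}. Now
use \eqref{poh}, where $A_2\phi=\phi$ and $1-\theta=\frac{apq-Q(q-p)}{apq}$.
\end{proof}

\section{Extension to several operators}\label{SEC:ext}

Let $\ell\geq2$, and let $A_j=\R_j^{a_j/\nu_j}$, $j=1,\dots,\ell$, be powers of
positive Rockland operators. Put $E=\bigcap_j\dot L^p_{a_j}(\G)$ and
$\|u\|^p=\sum_j\|A_ju\|_p^p$, and define $p_j$, $\En$, $\N$, $d$, $J$, $S$ and
solutions as before.

\begin{thm}\label{thmext}
Let $a_1>\dots>a_\ell\geq0$, $1<p<\frac Q{a_1}$ and $p_\ell<q<p_1$. Then the
conclusions of Theorem \ref{main} hold for the equation
\[
\sum_{j=1}^\ell A_j(|A_ju|^{p-2}A_ju)=|u|^{q-2}u,\qquad u\in E.
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{thmext}]
Section \ref{SEC:GN}, applied to $A_1$ and $A_\ell$, gives $S>0$. Section
\ref{SEC:exist} then applies word for word, with $p_\ell$ in place of $p_2$ and with
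all sums over $j$ running from $1$ to $\ell$.
\end{proof}

\begin{rem}
This is \cite[Theorem 7.3]{RTY}, except that the hypotheses there formally allow
$q=p_1$ and $q=p_\ell$. These values have to be excluded. For them $b=a_1$ or
$b=a_\ell$, so by \eqref{scale} the quotient $J(u_r)$ is strictly monotone in $r$ for
every $u\neq0$, and $J$ has no minimiser. If $q>p$, it follows from \eqref{nehari}
that $d$ is not attained on $\N$. If $q=p$, then $a_\ell=0$ and $\N$ is empty.
\end{rem}

\begin{thebibliography}{NTV98}

\bibitem[BCK11]{BCK11}
H.~Bahouri, A.~Cohen and G.~Koch.
A general wavelet-based profile decomposition in the critical embedding of function
spaces. \emph{Confluentes Math.}, 3:387--411, 2011.

\bibitem[BFV14]{BFV14}
J.~Bellazzini, R.~L.~Frank and N.~Visciglia.
Maximizers for Gagliardo-Nirenberg inequalities and related non-local problems.
\emph{Math. Ann.}, 360:653--673, 2014.

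\bibitem[BL83]{BL83}
H.~Brezis and E.~H.~Lieb.
A relation between pointwise convergence of functions and convergence of
functionals. \emph{Proc. Amer. Math. Soc.}, 88:486--490, 1983.

\bibitem[CR13]{CR13}
J.~Chen and E.~M.~Rocha.
A class of sub-elliptic equations on the Heisenberg group and related interpolation
inequalities. In \emph{Advances in Harmonic Analysis and Operator Theory}, Oper.
Theory Adv. Appl. 229, pages 123--137. Birkh\"auser, 2013.

\bibitem[DN24]{DN24}
C.~Dietze and P.~T.~Nam.
Minimizing sequences of Sobolev inequalities revisited. arXiv:2412.08616, 2024.

\bibitem[FR16]{FR16}
V.~Fischer and M.~Ruzhansky.
\emph{Quantization on Nilpotent Lie Groups}. Progress in Mathematics 314.
Birkh\"auser, 2016.

\bibitem[FS82]{FS82}
G.~B.~Folland and E.~M.~Stein.
\emph{Hardy Spaces on Homogeneous Groups}. Princeton University Press, 1982.

\bibitem[FLL86]{FLL86}
J.~Fr\"ohlich, E.~H.~Lieb and M.~Loss.
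Stability of Coulomb systems with magnetic fields. I. The one-electron atom.
\emph{Comm. Math. Phys.}, 104:251--270, 1986.

\bibitem[Gag59]{G59}
E.~Gagliardo.
Ulteriori propriet\`a di alcune classi di funzioni in pi\`u variabili.
\emph{Ricerche Mat.}, 8:24--51, 1959.

\bibitem[GKR23]{GKR23}
S.~Ghosh, V.~Kumar and M.~Ruzhansky.
Best constants in subelliptic fractional Sobolev and Gagliardo-Nirenberg inequalities
and ground states on stratified Lie groups. arXiv:2306.07657, 2023.

\bibitem[Lie83]{Lieb83}
E.~H.~Lieb.
On the lowest eigenvalue of the Laplacian for the intersection of two domains.
\emph{Invent. Math.}, 74:441--448, 1983.

\bibitem[Lio84]{L84}
P.-L.~Lions.
The concentration-compactness principle in the calculus of variations. The locally
compact case, parts 1 and 2. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire},
1:109--145 and 223--283, 1984.

\bibitem[NTV98]{NTV98}
F.~Nazarov, S.~Treil and A.~Volberg.
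Weak type estimates and Cotlar inequalities for Calder\'on-Zygmund operators on
nonhomogeneous spaces. \emph{Internat. Math. Res. Notices}, (9):463--487, 1998.

\bibitem[Nir59]{N59}
L.~Nirenberg.
On elliptic partial differential equations.
\emph{Ann. Scuola Norm. Sup. Pisa (3)}, 13:115--162, 1959.

\bibitem[RTY17]{RTY}
M.~Ruzhansky, N.~Tokmagambetov and N.~Yessirkegenov.
Best constants in Sobolev and Gagliardo-Nirenberg inequalities on graded groups and
ground states for higher order nonlinear subelliptic equations. arXiv:1704.01490,
2017. Published in \emph{Calc. Var. Partial Differential Equations}, 59, Paper
No.~175, 2020.

\bibitem[Wei83]{W83}
M.~I.~Weinstein.
Nonlinear Schr\"odinger equations and sharp interpolation estimates.
\emph{Comm. Math. Phys.}, 87:567--576, 1983.

\end{thebibliography}

\end{document}
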